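\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,microtype}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\Zq}{\mathcal Z_q}
\newcommand{\BZ}{\mathcal Z_q^{\mathrm{BZ}}}
\newcommand{\fe}{\mathfrak e}
\newcommand{\sI}{\mathsf I}
\newcommand{\wa}{\mathsf a}
\newcommand{\wb}{\mathsf b}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\tc}{\tilde c}
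\newcommand{\hb}[2]{#1^{[#2]}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Integrals over Hilbert schemes and $qq$-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mozgovoy's theorem that reduced generating series of tautological integrals over Hilbert schemes of points on a smooth projective surface are multiple $q$-zeta values. A residue identity on the nested Hilbert scheme yields a version of Nekrasov's $qq$-character relation for projective surfaces. This relation is a triangular recursion for the series, and its coefficients are elementary averages over partitions. The proof shows, more precisely, that the series lie in the span of the Bradley--Zhao values, which is known to be the algebra originally proposed by Okounkov.
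\end{abstract}

\maketitle

\section*{Introduction}

The Euler characteristics of Hilbert schemes of points on a surface are governed by the generating function of partitions. In this paper we show that integrals of tautological classes against the total Chern class are likewise governed by sums over partitions, and that this accounts for their relation to multiple $q$-zeta values.

Fix a smooth projective complex surface $X$. We write $T_n$ for the tangent bundle of the Hilbert scheme $\hb Xn$, and $\hb En$ for the tautological bundle of a vector bundle $E$ on $X$. Given vector bundles $E_1,\dots,E_r$ and integers $k_1,\dots,k_r\ge0$, put
\[
\ang{\ch_{k_1}^{E_1}\dots\ch_{k_r}^{E_r}}
=\sum_{n\ge0}q^n\int_{\hb Xn}\ch_{k_1}(\hb{E_1}n)\dots\ch_{k_r}(\hb{E_r}n)\,\fe_t(T_n),
\]
where $\fe_t(T_n)=\sum_jc_j(T_n)t^{2n-j}$. The reduced bracket is $\ang f'=\ang f/\ang{\,}$, where $\ang{\,}=\sum_n\chi(\hb Xn)q^n$.

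As in \cite[\S5.1]{Moz}, the algebra $\Zq$ of multiple $q$-zeta values is the $\bQ$-span of $1$ and the series
\[
\sum_{n_1>\dots>n_l>0}f_1(q^{n_1})\dots f_l(q^{n_l}),\qquad
f_i\in\bQ\bigl[\tfrac q{1-q}\bigr],\quad f_1(0)=0.
\]
Among these series are the Bradley--Zhao values
\[
\zeta_q(s_1,\dots,s_l)=\sum_{n_1>\dots>n_l>0}\ \prod_{i=1}^l\frac{q^{(s_i-1)n_i}}{(1-q^{n_i})^{s_i}},
\qquad s_i\ge1,\quad s_1\ge2.
\]
Let $\BZ\subset\Zq$ be the span of these values and $1$. It is a subalgebra by the usual rule for multiplying nested sums, since $b_s=q^{s-1}/(1-q)^s$ satisfies $b_sb_{s'}=b_{s+s'}+b_{s+s'-1}$.

\begin{mainthm}\label{main}
For every smooth projective surface $X$, all vector bundles $E_1,\dots,E_r$ on $X$ and all $k_1,\dots,k_r\ge0$, we have
\[
\ang{\ch_{k_1}^{E_1}\dots\ch_{k_r}^{E_r}}'\in t^{k_1+\dots+k_r}\,\BZ\subset\Zq[t].
\]
\end{mainthm}

Membership in $\Zq[t]$ is the main theorem of Mozgovoy \cite{Moz}, and is a version of a conjecture of Okounkov \cite{Ok}. When $K_X$ is numerically trivial, the series are quasi-modular, as Qin had conjectured \cite{ACCX,HM,WZ}. For general $X$, the only earlier proof known to us is the one in \cite{Moz}. It finds closed formulas for the Chern character operators on Fock space, expands their traces against the Carlsson--Okounkov operator \cite{CO} into graph sums, and evaluates these sums through Fourier coefficients of quasi-elliptic functions. We use none of these steps.

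Hirose, Maesaka and Watanabe \cite{HMW} proved that $\Zq$ does not change if one requires $f_i(0)=0$ for all $i$, which is the description used in the introduction of \cite{Moz}. They also proved that $\BZ$ is spanned by $1$ and the values with all $s_i\ge2$, so that $\BZ$ is the algebra $\mathsf{qMZV}$ of \cite{Ok}. Their results are not needed for Theorem~\ref{main}, but they show that it places the brackets in Okounkov's own algebra. We do not treat the weight and parity assertions of his conjecture, nor its twisted and equivariant forms.

Our proof rests on an idea of Nekrasov \cite{Nek}. For instanton moduli spaces on $\mathbb C^2$, he introduced a sum over partitions, the $qq$-character of type $\widehat A_0$, whose expectation has no poles; see \cite{AKL} for a geometric treatment. Expanding $qq$-characters at infinity is a known source of relations between correlators in gauge theory, see for example \cite{JZ}. We prove such a regularity statement on an arbitrary projective surface, with arbitrary tautological insertions, by comparing $\hb Xn$ with $\hb X{n+1}$ in the manner of Ellingsrud, G\"ottsche and Lehn \cite{EGL}. Two features make it sufficient for Theorem~\ref{main}. First, the resulting relations are triangular, so they determine all brackets. Second, the equivariant parameters become the Chern roots of $T_X$, which are nilpotent. Nekrasov's weight of a partition then collapses to $1+c_2(T_X)\sum h^{-2}$, where $h$ runs over the hook lengths. It remains to compute averages over partitions weighted by $q^{|\la|}$, with at most one factor $\sum h^{-2}$.

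In \S\ref{sec:hilb} we derive a residue identity from standard formulas for nested Hilbert schemes, which are the only geometric input besides Riemann--Roch. In \S\ref{sec:part} we compute the averages over partitions. In \S\ref{sec:ok} we construct the $qq$-character and prove Theorem~\ref{main}.

\subsection*{AI Declaration}
This paper, including its proofs, was written by a language model.

\subsection*{Conventions}
Cohomology has rational coefficients. Only even classes occur, so we need no assumption on $H^{\mathrm{odd}}(X)$. For a $K$-theory class $F$ of rank $\rho$, put $\fe_z(F)=\sum_jc_j(F)z^{\rho-j}$. This is multiplicative in $F$, and for a line bundle $L$ we have
\[
\fe_1(F)=c(F),\qquad \fe_z(F\otimes L)=\fe_{z+c_1(L)}(F),\qquad \fe_z(F^\vee)=(-1)^\rho\fe_{-z}(F).
\]
A rational function over a finite-dimensional commutative $\bQ$-algebra $B$ is an element of $B\otimes\bQ(z)$. If it is regular at $0$, it can be evaluated at nilpotent elements. A shift of $z$ by a nilpotent element is given by a finite Taylor expansion, hence changes neither the set of poles nor the residues. The symbol $[z^k]$ extracts the coefficient of $z^k$ in an expansion at $z=\infty$.

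\section{Hilbert schemes and tautological classes}\label{sec:hilb}

In this section we express the brackets through the universal subscheme and compare the resulting integrals for consecutive values of $n$. We fix $r\ge1$ throughout.

\subsection{Tautological classes}
Let $R=H^{\mathrm{ev}}(X^r)$ and $R_n=H^{\mathrm{ev}}(\hb Xn\times X^r)$, and let $\pi_n:\hb Xn\times X^r\to X^r$ be the projection. For a sequence $F=(F_n)_{n\ge0}$ with $F_n\in R_n$, define
\[
\sI(F)=\frac1{\ang{\,}}\sum_{n\ge0}q^n\,\pi_{n*}\bigl(F_n\,c(T_n)\bigr)\in R[[q]].
\]
The map $\sI$ is $R$-linear and $\sI(1)=1$. We extend it linearly to sequences of rational functions over the rings $R_n$.

Let $Z_n\subset\hb Xn\times X$ be the universal subscheme. Let $\cO_n^{(i)}$ be the pullback of the class of $\cO_{Z_n}$ to $\hb Xn\times X^r$ along the $i$-th factor of $X^r$. Since $Z_n$ has codimension $2$, the classes $\ch_0$ and $\ch_1$ of $\cO_n^{(i)}$ vanish. Consider the polynomial algebra
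\[
\cA=R[p_{i,k}:1\le i\le r,\ k\ge2],
\]
graded by \emph{weight}, where $p_{i,k}$ has weight $k$ and $R$ has weight $0$. An element $f\in\cA$ defines a sequence of classes by $p_{i,k}\mapsto\ch_k(\cO_n^{(i)})$, and we denote this sequence again by~$f$.

Let $\gamma_{i,j}\in H^{2j}(X)$ be the components of $\ch(E_i)\td(X)$. By Grothendieck--Riemann--Roch and a count of degrees,
\begin{equation}\label{GRR}
\ang{\ch_{k_1}^{E_1}\dots\ch_{k_r}^{E_r}}'=t^{k_1+\dots+k_r}\int_{X^r}\sI(f),\qquad
f=\prod_{i=1}^r\sum_{k=2}^{k_i+2}p_{i,k}\,\pr_i^*\gamma_{i,k_i+2-k}.
\end{equation}
Our goal is therefore to prove that $\sI(\cA)\subset R\otimes\BZ$.

Define $y_{i,k}\in\cA$ by
\begin{equation}\label{Y}
Y_i(z)=z\exp\Bigl(\sum_{k\ge2}(k-1)!\,p_{i,k}z^{-k}\Bigr)=z+\sum_{k\ge2}y_{i,k}z^{1-k}.
\end{equation}
The element $y_{i,k}$ is homogeneous of weight $k$, and these elements generate $\cA$ over $R$.

We single out the first factor of $X^r$. Put $Y=Y_1$ and $\cI_n=1-\cO_n^{(1)}$, and let $T_X$ and $\omega$ denote the tangent and canonical bundles pulled back from this factor. Put
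\[
K=c_1(\omega),\qquad e=c_2(T_X),\qquad u=1,\qquad v=K-1.
\]
These elements of $R$ satisfy $u+v=K$ and $K^3=Ke=e^2=0$. By Newton's identities, the image of $Y(z)$ over $R_n$ is $\fe_z(\cI_n^\vee)$. In particular, the images of $Y(z)$ and $1/Y(z)$ are Laurent polynomials in $z$.

\subsection{Nested Hilbert schemes}
Let $\hb X{n,n+1}$ be the smooth variety of pairs $\xi\subset\xi'$ of subschemes of lengths $n$ and $n+1$. Let $\cL$ be the line bundle with fibre $I_\xi/I_{\xi'}$, and put $\ell=c_1(\cL)$. We have maps over $X^r$
\[
\hb Xn\times X^r\xleftarrow{\ \si_-\ }\hb X{n,n+1}\times X^{r-1}\xrightarrow{\ \si_+\ }\hb X{n+1}\times X^r,
\]
where the first coordinate in $X^r$ is the support of $I_\xi/I_{\xi'}$. Let $\Delta_i$ be the pullback of the class of $\cO_\Delta$ along $(\pr_1,\pr_i):X^r\to X^2$, where $\Delta$ is the diagonal. We use the following known formulas:
\begin{gather}
\si_+^*\cO_{n+1}^{(i)}=\si_-^*\cO_n^{(i)}+\cL\cdot\Delta_i,\label{N1}\\
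\si_+^*T_{n+1}=\si_-^*T_n+\cL\cdot\si_-^*\cI_n^\vee+\cL^\vee\cdot\omega^\vee\cdot\si_-^*\cI_n-(1-T_X+\omega^\vee),\label{N2}\\
\si_{-*}(\ell^k)=(-1)^kc_k(-\cI_n),\qquad
\si_{+*}(\ell^k)=(-1)^kc_{k+2}(\cI_{n+1}\cdot\omega^\vee),\qquad k\ge0.\label{N3}
\end{gather}
The $K$-theory identities \eqref{N1} and \eqref{N2} are in \cite[\S1 and Proposition 2.3]{EGL}. The first formula in \eqref{N3} is \cite[Lemma 1.1]{EGL}, and both are proved in \cite[\S6]{MN}.

Let us rewrite these formulas in terms of $Y$. Define commuting translations $\tau_x$ of the generators of $\cA$, depending polynomially on a parameter $x$, by
\begin{equation}\label{tau}
\tau_x(p_{i,k})=p_{i,k}+\sum_{j=2}^k\ch_j(\Delta_i)\frac{x^{k-j}}{(k-j)!},
\end{equation}
and extend them as $R$-algebra maps. Then \eqref{N1} says that
\begin{equation}\label{pull f}
\si_+^*f=\si_-^*(\tau_xf)|_{x=\ell},\qquad f\in\cA.
\end{equation}
We have $\ch(\Delta_1)=e$, because the diagonal has self-intersection class $e$ and $X$ has no cohomology in higher degrees. Substituting into \eqref{Y}, we find the identity of rational functions
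\begin{equation}\label{pull Y}
\si_+^*Y(z)=\si_-^*Y(z)\Bigl(1+\frac e{(z-\ell)^2}\Bigr).
\end{equation}
The last three summands of \eqref{N2} have total Chern classes $\si_-^*Y(\ell+1)$, $-\si_-^*Y(\ell+K-1)$ and $(1-K+e)/(1-K)=1+e$. Hence
\begin{equation}\label{pull T}
\si_+^*c(T_{n+1})=-(1+e)\,\si_-^*\bigl(c(T_n)Y(x+u)Y(x+v)\bigr)\big|_{x=\ell}.
\end{equation}
Finally, $1/Y(x)=\fe_x(-\cI_n^\vee)$ over $R_n$ and $Y(x+K)=\fe_x(\cI_{n+1}^\vee\cdot\omega)$ over $R_{n+1}$. So \eqref{N3} and the projection formula give
\begin{equation}\label{push}
\si_{-*}\bigl((\si_-^*F)(\ell)\bigr)=\Res_{x=0}\frac{F(x)}{Y(x)},\qquad
\si_{+*}\bigl((\si_+^*F)(\ell)\bigr)=\Res_{x=0}Y(x+K)F(x)
\end{equation}
for every rational function $F$ over $R_n$, respectively $R_{n+1}$, that is regular at $0$.

\begin{lemma}[Residue identity]\label{lem:res}
Let $F^+(x)$ and $F^-(x)$ be sequences of rational functions regular at $0$ such that $(\si_+^*F^+_{n+1})(\ell)=(\si_-^*F^-_n)(\ell)$ for all $n\ge0$. Then
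\[
\Res_{x=0}\sI\bigl(Y(x+K)F^+(x)\bigr)
=-q(1+e)\Res_{x=0}\sI\Bigl(\frac{Y(x+u)Y(x+v)}{Y(x)}F^-(x)\Bigr).
\]
\end{lemma}

\begin{proof}
Multiply both sides by $\ang{\,}$. The constant terms in $q$ vanish, since $Y(z)=z$ for $n=0$. By \eqref{push}, the coefficient of $q^{n+1}$ on the left is the image of the class $(\si_+^*F^+_{n+1})(\ell)\cdot\si_+^*c(T_{n+1})$ under $(\pi_{n+1}\si_+)_*=(\pi_n\si_-)_*$. Rewrite this class using the hypothesis and \eqref{pull T}. Since $Y(x+u)Y(x+v)$ is regular at $0$, the first formula in \eqref{push} applies and gives the coefficient of $q^{n+1}$ on the right.
\end{proof}

\section{Partitions and multiple \texorpdfstring{$q$}{q}-zeta values}\label{sec:part}

This section is combinatorial and does not involve the surface. We identify a partition $\la$ with its set of boxes $\square=(i,j)$, where $i\ge1$ and $1\le j\le\la_i$, and write $c_\square=j-i$ for the content. For a function $P$ on partitions, put
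\[
\bE(P)=\prod_{n\ge1}(1-q^n)\sum_\la q^{|\la|}P(\la).
\]
We show that two kinds of such averages belong to $\BZ$.

\subsection{Boundary words}
The boundary word of $\la$ is the infinite word $\wa\wb^{m_1}\wa\wb^{m_2}\wa\cdots$, where $m_n$ is the multiplicity of the part $n$. A finite word $w$ is \emph{admissible} if it is empty, or begins with $\wa$ and ends with $\wb$. For such $w$, let $N_w(\la)$ be the number of occurrences of $w$ as a subsequence, not necessarily consecutive, of the boundary word. Let $\cP$ be the $\bQ$-span of the functions $N_w$.

\begin{lemma}\label{lem:words}
The space $\cP$ is an algebra, and it contains $\la\mapsto\sum_{(i,j)\in\la}g(i,j)$ for every polynomial $g\in\bQ[i,j]$. Moreover,
\begin{equation}\label{EN}
\bE(N_w)=\zeta_q(s_1,\dots,s_l)\qquad\text{for }w=\wa^{s_1-1}\wb\cdots\wa^{s_l-1}\wb,\quad s_1\ge2.
\end{equation}
In particular, $\bE(\cP)=\BZ$.
\end{lemma}

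\begin{proof}
The union of an occurrence of $w$ and an occurrence of $w'$ is an occurrence of an admissible word $w''$, and the number of pairs with a given union depends only on $w,w',w''$. Hence $N_wN_{w'}\in\cP$. The box $(i,j)$ lies in $\la$ exactly when the $j$-th letter $\wa$ precedes the $i$-th last letter $\wb$. Sorting occurrences by their last $\wa$ and first $\wb$, we get
\[
N_{\wa^{m+1}\wb^{n+1}}(\la)=\sum_{(i,j)\in\la}\binom{j-1}m\binom{i-1}n,
\]
which completes the proof of the first assertion.

To prove \eqref{EN}, give the word $\wb^{m_0}\wa\wb^{m_1}\wa\cdots$, with finitely many $m_n$ nonzero, the mass $\prod_{n\ge0}(1-xq^n)(xq^n)^{m_n}$. The total mass is $1$. For $w$ empty or ending in $\wb$, let $L_w(x)\in\bQ[[x,q]]$ be the average number of occurrences of $w$. Deleting an initial $\wb$ divides the mass by $x$. Deleting an initial $\wa$ divides it by $1-x$ and leaves the mass of the remaining word with $qx$ in place of $x$. Splitting according to the first letter therefore gives
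\[
L_{\wa w}(x)-L_{\wa w}(qx)=L_w(qx)\quad(w\ne\varnothing),\qquad
L_{\wb w}(x)-L_{\wb w}(qx)=\frac x{1-x}L_w(x).
\]
Also $L_\varnothing=1$, and $L_w(0)=0$ for $w\ne\varnothing$. Comparing coefficients of powers of $x$, we obtain by induction
\[
L_{\wa^{s_1-1}\wb\cdots\wa^{s_l-1}\wb}(x)=\sum_{n_1>\dots>n_l>0}x^{n_1}\prod_{i=1}^l\frac{q^{(s_i-1)n_i}}{(1-q^{n_i})^{s_i}}.
\]
If $s_1\ge2$, the number of occurrences does not depend on $m_0$. Summing over $m_0$ and then setting $x=1$ gives \eqref{EN}.
\end{proof}

Since $N_{\wa\wb}(\la)=|\la|$, we have $q\partial_q\bE(P)=\bE(N_{\wa\wb}P)-\bE(N_{\wa\wb})\bE(P)$. Thus $\BZ$ is stable under $q\partial_q$. It also contains $\sum_{h,d\ge1}\binom dkq^{hd}=\zeta_q(k+1)$ for all $k\ge1$. Consequently, for $a,m\ge0$ with $a\ne m$,
\begin{equation}\label{double}
\sum_{h,d\ge1}h^ad^mq^{hd}=(q\partial_q)^{\min(a,m)}\sum_{h,d\ge1}d^{|a-m|}q^{hd}\in\BZ.
\end{equation}

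\begin{remark}
The principle that averages of polynomial functions on partitions are multiple $q$-zeta values is due to Bachmann and van Ittersum \cite{BvI}. The product rule for subword counts goes back to \cite{CFL}. Up to transposition of partitions, \eqref{EN} is a limiting case of Tsuruta's $q$-analogue of the Maesaka--Seki--Watanabe formula, recalled in \cite[\S1]{HMW}. For the stability of Okounkov's algebra under $q\partial_q$, see \cite[Theorem 6.39]{Bac}.
\end{remark}

\subsection{Hook lengths}
For $k\in\bZ$, let $\te_k(\la)=1$ if $k=\la_i-i$ for some $i\ge1$, and let $\te_k(\la)=0$ otherwise. We recall the standard description of hooks and border strips (see \cite[\S I.1]{Mac}). The boxes of $\la$ with hook length $h$ correspond to the integers $x$ with $(\te_x,\te_{x+h})=(0,1)$. Changing $(\te_x,\te_{x+h})$ from $(1,0)$ to $(0,1)$ adds to $\la$ a border strip with contents $x+1,\dots,x+h$.

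Put $\epsilon_k=\te_{k-1}-\te_k$. Then $\epsilon_k(\la)$ equals $1$ if $\la$ has an addable box of content $k$, equals $-1$ if $\la$ has a removable box of content $k$, and equals $0$ otherwise. Adding boxes one at a time shows that, for every function $\Phi$ on $\bZ$,
\begin{equation}\label{corners}
\sum_k\epsilon_k(\la)\Phi(k)=\Phi(0)+\sum_{\square\in\la}\bigl(\Phi(c_\square+1)-2\Phi(c_\square)+\Phi(c_\square-1)\bigr).
\end{equation}
Let $\eta(\la)$ be the sum of the inverse squares of the hook lengths of $\la$, so that
\[
\eta=\sum_{x<y}\frac{(1-\te_x)\te_y}{(y-x)^2}.
\]

\begin{lemma}\label{lem:step}
If $\mu$ is obtained from $\la$ by adding a box of content $k$, then
\[
\eta(\mu)-\eta(\la)=1+\sum_{j\ne k}\frac{\epsilon_j(\la)}{(j-k)^2}.
\]
\end{lemma}

\begin{proof}
The pair $(\te_{k-1},\te_k)$ changes from $(1,0)$ to $(0,1)$. With $\varphi(j)=(j-k)^{-2}$, the resulting change of $\eta$ is
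\[
1+\sum_{y>k}\te_y\bigl(\varphi(y+1)-\varphi(y)\bigr)+\sum_{x<k-1}(1-\te_x)\bigl(\varphi(x)-\varphi(x+1)\bigr).
\]
Since $\te_k(\la)=0$ and $\te_{k-1}(\la)=1$, the coefficient of $\varphi(j)$ is $\epsilon_j(\la)$ for each $j\ne k$.
\end{proof}

Let $\Lambda\subset\cP$ be the subalgebra generated by the functions $\sum_{\square\in\la}c_\square^m$ for $m\ge0$. Chen, M\"oller and Zagier \cite{CMZ} showed that the covariance in the next lemma is quasi-modular. We give a direct proof of the statement that we need.

\begin{lemma}\label{lem:hook}
For $P\in\Lambda$, we have $\bE(\eta P)-\bE(\eta)\bE(P)\in\BZ$.
\end{lemma}

\begin{proof}
Let $g(x)=\sum_{j=0}^M\xi_jx^j$, where the $\xi_j$ are formal variables, and let $\Omega(\la)=\exp\sum_{\square\in\la}g(c_\square)$. As $M$ varies, the coefficients of the power series $\Omega$ span $\Lambda$. The sum $G(x,h)=\sum_{j=1}^hg(x+j)$ is a polynomial in $x$ and $h$. It is divisible by $h$ and satisfies $G(x,-h)=-G(x-h,h)$.

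Fix $x\in\bZ$ and $h\ge1$, and put
\[
A=\bE\bigl((1-\te_x)\te_{x+h}\,\Omega\bigr),\qquad B=\bE\bigl(\te_x(1-\te_{x+h})\,\Omega\bigr).
\]
Adding a border strip gives $A=q^he^{G(x,h)}B$, while $B-A=\bE((\te_x-\te_{x+h})\Omega)$. Hence
\[
A=\sum_{d\ge1}q^{hd}e^{dG(x,h)}\,\bE\bigl((\epsilon_{x+1}+\dots+\epsilon_{x+h})\Omega\bigr).
\]
Divide by $h^2$ and sum over $x$ and $h$. In each order of $q$ the sums are finite, and we get
\begin{equation}\label{hook sum}
\bE(\eta\Omega)=\sum_{m\ge0}\frac1{m!}\sum_{h,d\ge1}d^mq^{hd}\,
\bE\Bigl(\Omega\sum_k\epsilon_k\frac{\Phi_m(k,h)}{h^2}\Bigr),
\end{equation}
where $\Phi_m(k,h)=\sum_{j=1}^hG(k-j,h)^m$. This is a polynomial in $k$ and $h$ divisible by $h^{m+1}$. Under $h\mapsto-h$, the polynomial summation $\sum_{j=1}^h$ becomes $-\sum_{j=1-h}^0$, so $\Phi_m(k,-h)=(-1)^{m+1}\Phi_m(k,h)$.

The term $m=0$ of \eqref{hook sum} is $\bE(\Omega)\sum_{h,d}q^{hd}/h$. Setting $g=0$ shows that the last sum is $\bE(\eta)$. For $m\ge1$, formula \eqref{corners} shows that $\sum_k\epsilon_k\Phi_m(k,h)/h^2$ is a polynomial in $h$ and the $\xi_j$ with coefficients in $\Lambda$. It is homogeneous of degree $m$ in the $\xi_j$, and contains only powers $h^a$ with $a\not\equiv m\pmod2$. Therefore every coefficient of $\bE(\eta\Omega)-\bE(\eta)\bE(\Omega)$ is a finite sum of products of a series \eqref{double} with an element of $\bE(\Lambda)\subset\BZ$.
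\end{proof}

\section{Okounkov's conjecture}\label{sec:ok}

Lemma~\ref{lem:res} cancels the pole of $\sI(Y(z))$ at the cost of creating two new ones. Repeating the cancellation produces a sum over partitions without poles. Its expansion at infinity gives the recursion that proves Theorem~\ref{main}.

\subsection{The \texorpdfstring{$qq$}{qq}-character}
For a box $\square=(i,j)$, put $\tc_\square=ju+iv=c_\square+iK\in R$. For a partition $\la$ and $f\in\cA$, define
\begin{gather*}
\Psi(x)=\frac{Y(x+u)Y(x+v)}{Y(x)Y(x+K)},\qquad
Y_\la(z)=Y(z)\prod_{\square\in\la}\Psi(z-\tc_\square),\\
f_\la(z)=\Bigl(\prod_{\square\in\la}\tau_{z-\tc_\square}\Bigr)f\in\cA[z],\qquad
W(\la)=1+e\,\eta(\la).
\end{gather*}
Attach the factor $Y(z+K-\tc_\square)$ to each position $\square$. Then $Y(z)$ is attached to $(1,1)$. For a box $(i,j)\in\la$, the numerator of $\Psi$ is attached to $(i+1,j)$ and $(i,j+1)$, and the denominator to $(i,j)$ and $(i+1,j+1)$. So the product telescopes to the corners of $\la$:
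\begin{equation}\label{telescope}
Y_\la(z)=\prod_{\square\text{ addable}}Y(z+K-\tc_\square)\prod_{\square\text{ removable}}Y(z-\tc_\square)^{-1}.
\end{equation}

\begin{theorem}[cf.\ \cite{Nek}]\label{thm:qq}
For every $f\in\cA$, the coefficient of each power of $q$ in
\[
\cX_f(z)=\sum_\la q^{|\la|}\,W(\la)\,\sI\bigl(Y_\la(z)f_\la(z)\bigr)
\]
is a polynomial in $z$.
\end{theorem}

\begin{proof}
Each coefficient is a rational function over $R$ with poles only at integers. It suffices to show that $\Res_{z=k}z^m\cX_f(z)=0$ for all $k\in\bZ$ and $m\ge0$. By \eqref{telescope}, only partitions with $\epsilon_k\ne0$ contribute. They split into pairs $\la$ and $\mu=\la\cup\{\square\}$ with $c_\square=k$. We show that the contributions of each pair cancel.

Put $x=z-\tc_\square$, so that the residue at $z=k$ is the residue at $x=0$. By \eqref{telescope} and the definitions,
\[
Y_\la=Y(x+K)\,U(x),\qquad Y_\mu=\frac{Y(x+u)Y(x+v)}{Y(x)}\,U(x),\qquad f_\mu=\tau_xf_\la,
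\]
where
\[
U(x)=\prod_{j\ne k}Y(x+k-j+a_jK)^{\epsilon_j(\la)}
\]
for some integers $a_j$. In particular, $U$ is regular at $0$. By \eqref{pull Y} and $Ke=e^2=0$,
\[
(\si_+^*U)(\ell)=\kappa\cdot(\si_-^*U)(\ell),\qquad
\kappa=1+e\sum_{j\ne k}\frac{\epsilon_j(\la)}{(k-j)^2}.
\]
Together with \eqref{pull f}, this shows that Lemma~\ref{lem:res} applies to $F^+=z^mUf_\la$ and $F^-=\kappa z^mUf_\mu$. It gives
\[
\Res_{z=k}z^m\sI(Y_\la f_\la)=-q(1+e)\kappa\Res_{z=k}z^m\sI(Y_\mu f_\mu).
\]
By Lemma~\ref{lem:step}, we have $W(\la)(1+e)\kappa=W(\mu)$, so the two contributions cancel.
\end{proof}

\subsection{The recursion}
For $m\ge0$, let $S_m(\la)=\sum_{\square\in\la}\tc_\square^{\,m}$. By Lemma~\ref{lem:words}, we have $S_m\in R\otimes\cP$. We now expand $Y_\la f_\la$ in $\cA((z^{-1}))$. Over each $R_n$, this is the expansion at infinity of the corresponding rational function.

\begin{lemma}\label{lem:tri}
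Let $f\in\cA$ be homogeneous of weight $d$, and let $k\ge2$. There are finitely many monomials $P_\nu$ in the $S_m$ and homogeneous elements $g_\nu\in\cA$ of weight less than $d+k$ such that, for all $\la$,
\[
[z^{1-k}]\,Y_\la(z)f_\la(z)=y_{1,k}f+\sum_\nu P_\nu(\la)\,g_\nu.
\]
\end{lemma}

\begin{proof}
Give $z$ weight $1$, and treat the $S_m$ as variables of weight $0$. The series $Y(z)^{\pm1}$ are homogeneous of weight $\pm1$. For $a\in R$, all terms of $Y(z+a)-Y(z)$ have weight at most $0$. Hence all terms of $\psi(z)=\log\Psi(z)\in z^{-1}\cA[[z^{-1}]]$ have negative weight. By Taylor's formula,
\[
Y_\la(z)=Y(z)\exp\Bigl(\sum_{m\ge0}\frac{(-1)^m}{m!}S_m\,\psi^{(m)}(z)\Bigr).
\]
This is $Y(z)$ plus terms of weight at most $0$, and the coefficient of each power of $z$ is a polynomial in the $S_m$ over $\cA$. By \eqref{tau}, we obtain $f_\la$ from $f$ by adding to each $p_{i,j}$ a polynomial in $z$ of degree at most $j-2$, whose coefficients are $R$-linear in the $S_m$. Thus $Y_\la f_\la$ is $Y(z)f$ plus terms of weight at most $d$. Taking the coefficient of $z^{1-k}$ proves the lemma.
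\end{proof}

By Theorem~\ref{thm:qq}, we have $[z^{1-k}]\cX_f=0$ for $k\ge2$. In the notation of Lemma~\ref{lem:tri}, this is the recursion
\begin{equation}\label{rec}
\sI(y_{1,k}f)=-\sum_\nu\frac{\bE(WP_\nu)}{\bE(W)}\,\sI(g_\nu).
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Let $P$ be a monomial in the $S_m$. Since $Ke=0$, we have $eP=eP_0$, where $P_0\in\Lambda$ is obtained from $P$ by replacing $\tc_\square$ with $c_\square$. Since $e^2=0$, Lemmas~\ref{lem:words} and~\ref{lem:hook} give
\[
\frac{\bE(WP)}{\bE(W)}=\bE(P)+e\bigl(\bE(\eta P_0)-\bE(\eta)\bE(P_0)\bigr)\in R\otimes\BZ.
\]
So the coefficients of \eqref{rec} belong to the algebra $R\otimes\BZ$.

We prove that $\sI(g)\in R\otimes\BZ$ for all homogeneous $g\in\cA$, by induction on the weight. In weight $0$ we have $\sI(g)=g\in R$. In positive weight we may assume, by $R$-linearity, that $g$ is a monomial in the $y_{i,k}$. After permuting the factors of $X^r$, we may assume that $g=y_{1,k}f$. The claim then follows from \eqref{rec}, because each $g_\nu$ has smaller weight than $g$. By \eqref{GRR}, this proves Theorem~\ref{main}.\qed

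\begin{example}
Let $r=1$. We have $\psi(z)=uv(z^{-2}-Kz^{-3})+O(z^{-4})$ and $uv=K-1$. For $f=1$ and $k=2,3$, the recursion reads
\[
\sI(y_{1,2})=(1-K)\frac{\bE(WS_0)}{\bE(W)},\qquad
\sI(y_{1,3})=(1-K)\frac{\bE\bigl(W(2S_1-KS_0)\bigr)}{\bE(W)}.
\]
In \eqref{GRR}, the insertion $\ch_1^{\cO_X}$ corresponds to $\frac12(y_{1,3}-Ky_{1,2})$. Moreover, $S_1-KS_0=\sum_\square c_\square+KN_{\wa\wb\wb}$. Transposition of partitions preserves $W$, negates the contents, and exchanges $N_{\wa\wb\wb}$ with $N_{\wa\wa\wb}$. Hence
\[
\ang{\ch_1^{\cO_X}}'=t\int_X(1-K)K\,\zeta_q(3)=-t\,\zeta_q(3)\int_XK^2.
\]
This agrees with the formula of Carlsson and Okounkov \cite{CO}, as stated in \cite[\S2]{Ok}.
\end{example}

\end{document}
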